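\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MST}{\mathrm{MST}}

\title{On Bounded-Degree Plane Spanners of Curved Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study bounded-degree plane spanners of point sets on complete Riemannian surfaces of genus zero, with no assumption on the curvature. Our main result is that, for every $k\ge 34$, every finite point set of doubling dimension $d$ on such a surface has a spanner whose edges are noncrossing geodesics, whose degree is at most $k$, and whose stretch factor is $O(1+d/\log k)$. Its weight is within a constant factor of that of a minimum spanning tree. The constants do not depend on the surface, and the stretch factor is asymptotically optimal even among spanners that may have crossings. If edges are allowed to bend, the same bounds hold for every $k\ge3$. This determines the tradeoff between degree and stretch for planar spanners of planar metrics. Finally, we show that the geodesics cannot be required to be globally shortest. Under that requirement, some sets of $n$ points need stretch factor $\Omega(\log n/\log\log n)$, whatever the degree.
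\end{abstract}

\section*{Introduction}

By a \emph{surface} we mean a complete connected Riemannian surface $\Sigma$ that is diffeomorphic to the sphere or to an open subset of it. Examples are the Euclidean plane, the hyperbolic plane, the boundary of a smooth convex body, and a smooth terrain of arbitrary steepness. We write $|pq|$ for the distance on $\Sigma$.

Let $P$ be a set of $n$ points on $\Sigma$. A \emph{plane network} on $P$ is a graph $G$ with vertex set $P$ whose edges are simple, piecewise geodesic arcs that meet each other, and $P$, only at their endpoints. The network is \emph{geodesic} if every edge is a geodesic, that is, a locally shortest curve. In the Euclidean and hyperbolic planes this means that the edges are straight segments. We denote by $\ell(e)$ the length of the arc $e$, and by $c_G(p,q)$ the length of a shortest path from $p$ to $q$ in $G$. The network has \emph{stretch factor} $t$ if $c_G(p,q)\le t|pq|$ for all $p,q\in P$. Its \emph{weight} is its total length, which we compare with the weight $\MST(P)$ of a minimum spanning tree.

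In the Euclidean plane these networks have a long history. Chew~\cite{chew} showed that a constant stretch factor can always be achieved. The Delaunay graph achieves one~\cite{dobkin,keil}; see~\cite{mo} for recent work on its value. Bose, Gudmundsson and Smid~\cite{bgs} obtained in addition degree $27$ and weight $O(\MST(P))$. Kanj and Perkovi\'c~\cite{kp}, whose paper is our starting point, traded degree against stretch: for each $k\ge14$, the Delaunay graph has a subgraph of degree at most $k$ that preserves its distances up to a factor $1+O(1/k)$. The degree was later lowered to $4$~\cite{bkpx,kpt}, and to $3$ for points in convex position or with Steiner points~\cite{biniaz}. There are related results for the round sphere~\cite{sphere} and for visibility graphs~\cite{constrained}.

These constructions rely on empty disks, cones and trigonometry, and much less is known on general surfaces. Abam, de Berg and Rezaei Seraji~\cite{abam} constructed $(2+\varepsilon)$-spanners with $O(n\log n)$ edges on terrains, and Bhore et al.~\cite{bhore} reduced the size to $O(n)$. Neither result guarantees planarity or bounded degree. Kisfaludi-Bak and van Wordragen~\cite{kbw} treat hyperbolic surfaces using Steiner points. Doubling metrics have bounded-degree spanners~\cite{cgmz}, which need not be planar. The closest earlier result is the solution of the Steiner point removal problem by Chang et al.~\cite{chang}. It gives an abstract planar graph on $P$ with constant stretch factor, but it does not bound the degree and does not give a geodesic drawing.

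We prove three results. Let $d\ge1$ be an upper bound on the \emph{doubling dimension} of $P$: every ball of the metric space $P$ can be covered by at most $2^d$ balls of half its radius.
\begin{enumerate}
\item For every $k\ge34$, there is a plane geodesic network on $P$ of degree at most $k$, stretch factor $O(1+d/\log k)$ and weight $O(\MST(P))$ (Theorem~\ref{main}). This stretch factor is optimal up to a constant factor (Proposition~\ref{tight}).
\item If the edges need not be geodesics, the same bounds hold for every $k\ge3$ (Theorem~\ref{three}).
\item If every edge must be a globally shortest path, then plane networks of constant stretch factor need not exist, even with unbounded degree (Theorem~\ref{nomin}).
\end{enumerate}
All constants hidden in our asymptotic notation are absolute.

Some special cases show the range of the first result. On convex surfaces and on terrains of bounded slope we have $d=O(1)$, so the degree and the stretch factor are both constant, as in the Euclidean plane. On every surface we may take $d=\log_2n$. This gives degree $34$ with stretch factor $O(\log n)$, and degree $O(n^{\varepsilon})$ with stretch factor $O(1/\varepsilon)$. Both bounds are tight already in the hyperbolic plane. Our constants are large, and we do not improve the known bounds for straight-line spanners in the Euclidean plane. We prove existence and do not address running time.

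\section{Definitions and Background}\label{background}

We assume $n\ge3$. In proving the upper bounds we also assume that $\Sigma$ is a sphere. This loses nothing: keep the metric on the compact $R$-neighborhood of $P$ and extend it smoothly to the sphere. For large $R$ the distances in $P$ do not change, and a connected network of weight $O(\MST(P))$ stays in this neighborhood.

We use the standard \emph{packing bound}: for $r\le R$, a ball of radius $R$ in $P$ contains at most $(4R/r)^d$ points at pairwise distances greater than $r$. The \emph{class} of an edge $e$ is $\lfloor\log_2\ell(e)\rfloor$. Loops and parallel edges may appear during our constructions. Deleting the loops and keeping only the shortest of each set of parallel edges changes no distance.

\begin{observation}[Sliding]\label{slide}
Let $e=xy$ be an edge of a plane network. Take edge ends at $x$ that, together with $e$, are consecutive around $x$. These ends can be moved to $y$ without creating a crossing, by extending them alongside $e$. Each grows by at most $\ell(e)$ plus an arbitrarily small amount. In particular, we can move all ends at $x$ other than $e$ and one further prescribed edge.
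\end{observation}

We perform finitely many such operations, and we ignore the arbitrarily small amounts.

\begin{lemma}[Pruning]\label{prune}
Let $G$ be a plane network of stretch factor $t$ on a set $P'\subseteq P$. Then $G$ has a subgraph of stretch factor $2t$ and weight at most $3t\,\MST(P')$ in which every vertex has at most $(16t)^d$ edges of each class.
\end{lemma}
\begin{proof}
Scan the edges by increasing length, and keep an edge $e$ unless its ends are already joined by a path of kept edges of length at most $2\ell(e)$. This is the greedy algorithm of Alth\"ofer et al.~\cite{althofer}. They proved that, on a planar graph, its output weighs at most three times as much as a minimum spanning tree of that graph. Such a tree of $G$ weighs at most $t\,\MST(P')$.

Let $vw$ and $vu$ be kept, in this order, with lengths in $[R,2R)$. Suppose $c_G(w,u)\le R/2$. Then all edges of a shortest path from $w$ to $u$ were scanned before $vu$. So $v$ and $u$ were already joined by a path of length at most $\ell(vw)+R\le2\ell(vu)$, a contradiction. Hence $|uw|>R/(2t)$, and the packing bound applies in the ball of radius $2R$ around $v$.
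\end{proof}

Given a partition of the vertices of a graph into \emph{clusters}, a \emph{cluster path} is a sequence of clusters in which consecutive ones are joined by an edge. We need the following consequence of~\cite[Theorem~1.2]{chang}, obtained by applying that theorem to each connected component.

\begin{theorem}[Chang et al.]\label{shortcut}
There is an absolute integer $h\ge1$ with the following property. For every $\delta>0$, the vertices of any edge-weighted planar graph can be partitioned into clusters such that each cluster induces a connected subgraph of diameter at most $\delta$, and any two vertices at distance at most $\delta$ are joined by a cluster path of at most $h$ clusters.
\end{theorem}

Finally, we record that every planar metric is a limit of metrics on surfaces.

\begin{observation}\label{realize}
Let $\Gamma$ be a connected plane graph with positive edge lengths. There is a polyhedral sphere containing $\Gamma$, with these lengths, in which all shortest paths between vertices of $\Gamma$ lie in $\Gamma$. Its distance function is a uniform limit of smooth Riemannian ones.
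\end{observation}
\begin{proof}
Glue to the boundary walk of each face a flat cylinder of height greater than the diameter of $\Gamma$, and close it with a polyhedral cap. A path that reaches a cap is too long to be shortest. Any other path that leaves $\Gamma$ is strictly shortened by projection to the bases of the cylinders. For the last statement, smooth the finitely many cone points inside smaller and smaller disks.
\end{proof}

\section{Bounded Degree Geodesic Spanners}\label{geodesic}

Our goal in this section is the following theorem.

\begin{theorem}\label{main}
For every integer $k\ge34$, there is a plane geodesic network on $P$ with maximum degree at most $k$, stretch factor $O(1+d/\log k)$, and weight $O(\MST(P))$.
\end{theorem}

We first build a plane network of constant stretch factor, and then pull its edges taut. Next we orient the edges so that out-degrees are bounded, and replace the edges entering each vertex by trees. This last device goes back to Arya et al.~\cite{arya}, in a setting where crossings are allowed.

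The difficulty is that a taut tree edge may wrap around other points of $P$, and every such contact raises a degree. We must therefore show two things:
\begin{enumerate}
\item only a constant number of trees can wrap around any one point, and
\item each tree can be chosen so that it adds few edges at every point it touches.
\end{enumerate}
The first is proved in Section~\ref{fans} by counting large angles, a count that also underlies~\cite{kp}. The second is proved in Section~\ref{pockets}.

\subsection{The Initial Network}

The next proof adapts the reduction of Filtser~\cite{filtser} and of Chang et al.~\cite{chang} from Steiner point removal to graph partitions. We give it in full because we must bound the lengths of the drawn arcs, and not only the distances between their ends.

\begin{lemma}\label{initial}
There is a plane network $G_0$ on $P$ with stretch factor $O(1)$.
\end{lemma}
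\begin{proof}
Choose a shortest path on $\Sigma$ for each pair of points of $P$. Their union is a finite plane graph $\Gamma$ with $c_\Gamma(p,q)=|pq|$ for $p,q\in P$. For a vertex $v$, let $\rho(v)=c_\Gamma(v,P)$. Put $B=12h$ and $\delta_i=B^i$, and scale so that all edges of $\Gamma$ have length at least $2B$.

We grow a forest rooted at $P$ in stages. Let $A_i$ be its vertex set after stage $i$, with $A_0=P$. In stage $i\ge1$, form $\Gamma_i$ by deleting from $\Gamma$ the vertices of $A_{i-1}$ and the edges longer than $\delta_i$. Apply Theorem~\ref{shortcut} to $\Gamma_i$ with $\delta=\delta_i$. Call a cluster a \emph{seed} if an edge of length at most $\delta_i$ joins it to $A_{i-1}$. \emph{Absorb} every cluster that can be reached from a seed by a cluster path of at most $2h$ clusters. The absorbed clusters are attached to the forest in breadth-first order. Each is attached by one edge of length at most $\delta_i$, and is spanned by a shortest path tree from the end of that edge.

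Stage $i$ increases the depth of the forest, measured by length, by at most $4h\delta_i$. By induction, every vertex of $A_i$ has depth at most $\delta_{i+1}/2$. We also have:
\begin{itemize}
\item[$(*)$] If $v\notin A_{i-1}$ and $\rho(v)\le\delta_i$, then stage $i$ absorbs all clusters of every cluster path that starts at the cluster of $v$ and has at most $h$ clusters.
\end{itemize}
Indeed, the part of a shortest path from $v$ to $P$ that precedes $A_{i-1}$ lies in $\Gamma_i$ and ends in a seed. In particular, if $\delta_{i-1}<\rho(v)\le\delta_i$, then $v\in A_i$. So the forest eventually spans $\Gamma$, and every vertex $v$ has depth at most $B^2\rho(v)/2$.

Slide the ends of all non-forest edges to the roots and delete the forest edges and the vertices outside $P$. The result is $G_0$. For vertices $x,y$ of $\Gamma$, let $\sigma(x,y)$ be the distance in $G_0$ between their roots. For every edge $xy$ of $\Gamma$,
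\begin{equation}\label{edge}
\sigma(x,y)=O(\rho(x)+\ell(xy)).
\end{equation}
We claim that
\begin{equation}\label{local}
c_\Gamma(v,v')\le\rho(v)/(2B)\quad\Longrightarrow\quad\sigma(v,v')=O(\rho(v)).
\end{equation}
This is trivial for $v\in P$. Otherwise choose $i\ge1$ with $2\delta_i\le\rho(v)<2\delta_{i+1}$. Call two vertices a \emph{$j$-pair} if their distance in $\Gamma_j$ is at most $\delta_j$. A shortest path from $v$ to $v'$ is shorter than $\delta_i$, so $\rho\ge\delta_i$ along it. It therefore avoids $A_{i-1}$, and $(v,v')$ is an $i$-pair.

By Theorem~\ref{shortcut}, a $j$-pair $(x,y)$ is connected by a sequence of fewer than $h$ edges of $\Gamma_j$ and at most $h$ pairs, each pair lying in one cluster. All these vertices are within distance $2h\delta_j$ of $x$. A pair in an absorbed cluster has $\sigma=0$, and a pair in any other cluster is a $(j+1)$-pair. Expand $(v,v')$ in this way for $j=i,i+1,i+2$. The members of the $(i+2)$-pairs satisfy
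\[
\rho\le2\delta_{i+1}+2h(\delta_i+\delta_{i+1})\le\delta_{i+2}.
\]
By $(*)$, all clusters used in the last round are absorbed. We are left with $O(h^3)$ edges, each contributing $O(\delta_{i+2})=O(\rho(v))$ by~\eqref{edge}. This proves~\eqref{local}.

Now follow a shortest path in $\Gamma$ from $p\in P$ to $q\in P$. At a vertex $v\ne q$, let $y$ be the last vertex of the path with $c_\Gamma(v,y)\le\rho(v)/(2B)$. Then $y\ne q$; let $y'$ be its successor. Since $\rho(v)<2B\,c_\Gamma(v,y')$, the bounds~\eqref{edge} and~\eqref{local} give $\sigma(v,y')=O(c_\Gamma(v,y'))$. Continuing from $y'$ and summing, we get $\sigma(p,q)=O(|pq|)$.
\end{proof}

\subsection{The Taut Paths}\label{tautpaths}

Let $X$ be the metric completion of the universal cover of $\Sigma\setminus P$. We call the added points \emph{nodes}; each lies over a point of $P$. We use the usual picture of this cover as an open disk, with the nodes in cyclic order on its boundary. A simple arc between two nodes, with no node in its interior, cuts $X$ into two open \emph{sides}. Two such arcs with disjoint interiors cannot have endpoints that \emph{alternate}, that is, four distinct endpoints that interleave in the cyclic order.

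Near a node, $X$ consists of that node and the infinite cyclic cover of a punctured disk. Two geodesics leaving a node therefore form a well-defined angle in $[0,\infty)$.

\begin{proposition}\label{exists}
Any two nodes are joined by a shortest path in $X$. Such a path consists of finitely many geodesic arcs between nodes, and its angle at each inner node is at least $\pi$.
\end{proposition}
\begin{proof}
Project a minimizing sequence of paths $\gamma_j$ to $\Sigma$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $\gamma$ whose length is at most the infimum. Cut $\gamma$ into finitely many pieces, each of which either avoids $P$, or stays in a small disk around a point of $P$ and visits that point. Fix a large $j$, and lift the pieces of the first kind alongside $\gamma_j$. A piece of the second kind passes through a node, where it can change to any sheet, so it can be lifted to match its neighbors. This gives a lift of $\gamma$ with the same ends as $\gamma_j$.

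Distinct nodes are at distance bounded away from zero, so a shortest path contains finitely many nodes. Between them it is a geodesic, and a corner of angle less than $\pi$ could be cut.
\end{proof}

\begin{definition}
For each pair of distinct nodes joined by a shortest path without inner nodes, fix one such path and call it a \emph{link}. We make these choices invariant under deck transformations, which act freely on unordered pairs of distinct nodes. A \emph{taut path} between two nodes is a shortest path that consists of links and, subject to this, has as few links as possible.
\end{definition}

Taut paths exist by Proposition~\ref{exists}. A subpath of a taut path between two of its nodes is taut, and the only taut path between the ends of a link is that link. Two distinct links \emph{cross} if they share a point that is not a node. The next lemma uses the exchange argument familiar from the theory of shortest curves on surfaces~\cite{fhs}.

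\begin{lemma}\label{taut}
\begin{itemize}
\item[(a)] Let $\gamma$ and $\gamma'$ be shortest paths consisting of links. If a link of $\gamma$ crosses a link of $\gamma'$, then $\gamma$ and $\gamma'$ have exactly one common point, and their endpoints alternate.
\item[(b)] Let $U$ be a side of a link $e$. A taut path with neither endpoint in $U$ avoids $U$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let the two links cross at $z$. They are transversal there, since tangent geodesics coincide. Suppose the paths have a second common point $z'$. Replace the part of $\gamma$ between $z$ and $z'$ by the equally long part of $\gamma'$. We obtain a shortest path with a corner at $z$, which is impossible. Thus $z$ is the only common point. Pushing the paths slightly off their inner nodes gives two arcs in the disk that cross exactly once, so their endpoints alternate.

(b) Otherwise the path has a subpath with its interior in $U$ and its two distinct ends on $e$. By (a), neither end is an inner point of $e$. The subpath is then a taut path between the ends of $e$, and so equals $e$, a contradiction.
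\end{proof}

Links that do not cross one another, nor any of their translates under deck transformations, project to simple geodesic arcs or loops with disjoint interiors that avoid $P$.

Lift each edge of $G_0$, replace it by a taut path with the same ends, and project the links to $\Sigma$. The lifts of the edges of $G_0$ have disjoint interiors. By Lemma~\ref{taut}(a), the result is therefore a plane geodesic network, and no distance has increased. Applying Lemma~\ref{prune}, we obtain:

\begin{corollary}\label{G}
There is a simple plane network $G$ on $P$, whose edges are projections of links, with stretch factor $O(1)$ and weight $O(\MST(P))$, in which every vertex has at most $M=2^{O(d)}$ edges of each class.
\end{corollary}

\subsection{The Fans}\label{fans}

Extend $G$ to a maximal collection $\mathcal A$ of projected links that are simple and have disjoint interiors. Loops and parallel edges are allowed in $\mathcal A$. Since $G$ is connected, all faces are disks. Each face has at least three sides, because a link has two distinct ends and is determined by them. Euler's formula thus bounds the number of arcs by $3n-6$, so a maximal collection exists.

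A face of $\mathcal A$ lifts to polygons in $X$, which we call \emph{tiles}. The corners of a tile are distinct nodes, its sides are links, and its interior projects injectively to $\Sigma$.

\begin{proposition}\label{tile}
A tile has at most three corners of angle less than $\pi$.
\end{proposition}
\begin{proof}
Let $v$ be such a corner, and let $u,u'$ be the adjacent corners. By Lemma~\ref{taut}(b), a taut path from $u$ to $u'$ stays in the tile. It uses only sides of the tile, since a diagonal could be added to $\mathcal A$. It is not the path $u,v,u'$, because the angle at $v$ is less than $\pi$. Hence it is the rest of the boundary, and all corners other than $u,v,u'$ have angle at least $\pi$.
\end{proof}

Since $G$ is simple and planar, its edges can be oriented so that every out-degree is at most $3$. The edges leaving a vertex divide the directions at that vertex into at most three open sectors. At most one sector is wider than $\pi$, and we split it into two halves. If no edge leaves the vertex, we use two half-open half-circles. This divides the entering edges into at most four groups, called \emph{fans}. The edges of a fan are consecutive in $G$ and span an angle less than $\pi$.

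Fix one lift of each fan. It consists of a node $v$, the \emph{apex}, and links $vu_1,\dots,vu_m$ in angular order, the \emph{spokes}. We call $u_1,\dots,u_m$ the \emph{targets}. Let $\Phi$ be the union of the tiles whose corner at $v$ lies between $vu_1$ and $vu_m$; if $m=1$, let $\Phi$ be the spoke. For $m\ge2$, $\Phi$ is a polygon bounded by links. By Lemma~\ref{taut}(b), taut paths between corners of $\Phi$ stay in $\Phi$. Their inner nodes are therefore \emph{reflex} corners, at which $\Phi$ has angle at least $\pi$. In particular, $v$ is never an inner node of such a path.

\begin{lemma}\label{six}
Counted over the polygons $\Phi$ of all fans, at most six reflex corners lie over any one point of $P$.
\end{lemma}
\begin{proof}
Every tile of $\Phi$ has an angle less than $\pi$ at the apex. A corner of a face lies within at most one fan. By Proposition~\ref{tile}, each face of $\mathcal A$ thus contributes at most three tiles to all the polygons together. The face angles at $p\in P$ sum to $2\pi$. Hence the angles of the polygons at nodes over $p$ sum to at most $6\pi$.
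\end{proof}

A \emph{chord} of a lifted fan is a shortest path, consisting of links, between two of the nodes $v,u_1,\dots,u_m$.

\begin{lemma}\label{chords}
Links on chords of two different lifted fans do not cross. This includes two different lifts of the same fan.
\end{lemma}
\begin{proof}
On $\Sigma$, move the common end of the edges of each fan slightly into the sector spanned by that fan, and join it to the apex by a short stem. The sector contains no other edge of $G$. We obtain trees that meet $P$, and each other, only at their leaves. The same holds for their lifts, whose leaves are the apex and the targets. Hence the endpoints of chords of different lifted fans do not alternate, and Lemma~\ref{taut}(a) applies.
\end{proof}

\subsection{The Pocket Step}\label{pockets}

Fix a lifted fan and an integer $b\ge1$. For a target $u$, write $\ell(u)$ for the length of its spoke, and give $u$ the class of that spoke. Put $\ell(v)=0$. List the corners of $\Phi$ along its boundary as $v,u_1,\dots,u_m,v$. The apex appears at both ends of the list, and other corners may lie between the targets.

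\begin{definition}\label{pocket}
A \emph{pocket} $(x,y,\alpha)$ consists of two entries $x,y$ of the list, in either order, that are joined by a link, and a node $\alpha\in\{v,u_1,\dots,u_m\}$. Its \emph{interior} is the set of corners strictly between $x$ and $y$ in the list. We require a chord from $\alpha$ to some node $\omega$ such that:
\begin{itemize}
\item[(i)] neither $\alpha$ nor $\omega$ is in the interior;
\item[(ii)] the chord traverses the link $xy$ from $x$ to $y$; and
\item[(iii)] its links between $\alpha$ and $x$ have already been selected by the algorithm below.
\end{itemize}
We call $x$ the \emph{active} end and $y$ the \emph{passive} end. We also allow the \emph{initial pocket}, in which $x$ and $y$ are the two copies of $v$, and $\alpha=\omega=v$.
\end{definition}

We run the algorithm of Figure~\ref{alg} on the initial pocket. It selects no link at the passive end of a pocket, and the active end becomes passive in the next round. This keeps degrees bounded although the depth of the recursion is not.

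\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\underline{Algorithm \textbf{Pocket Step}}\\[1mm]
\textsc{Input:} a pocket $(x,y,\alpha)$ with a target in its interior\\
\textsc{Output:} selected links, and a parent for every target in the interior
\begin{enumerate}
\item Let $\mu$ be the number of interior targets of the lowest class present. Among them choose \emph{roots} $r_1,\dots,r_s$, in order from $x$ to $y$, with $1\le s\le b$, so that each of the $s+1$ gaps contains at most $\mu/(b+1)$ targets of that class.
\item For $1\le j\le s$, take a taut path $\gamma_j$ from $x$ to $r_j$. Select its links, and make $\alpha$ the parent of $r_j$.
\item Put $r_{s+1}=y$. For $1\le j\le s$, take a taut path $\beta_j$ from $r_j$ to $r_{j+1}$, and select all its links except the last. Let $\beta_0$ be $\gamma_1$ traversed from $r_1$ to $x$.
\item For each path $\beta_j$, $0\le j\le s$, with first node $r$:
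\begin{itemize}
\item[4.1.] make $r$ the parent of every target that is an inner node of $\beta_j$;
\item[4.2.] for every link $zz'$ of $\beta_j$, with $z$ before $z'$, recurse on $(z,z',r)$ if there is a target between $z$ and $z'$.
\end{itemize}
\end{enumerate}
\end{minipage}}
\caption{The Pocket Step.}\label{alg}
\end{figure}

In step 1 it suffices to take every $(\lfloor\mu/(b+1)\rfloor+1)$-th target of the lowest class.

\begin{proposition}\label{invariant}
In every call of the algorithm:
\begin{itemize}
\item[(a)] each $\gamma_j$ and each $\beta_j$ visits only corners between its endpoints, in monotone order;
\item[(b)] every node of a path $\gamma_j$ lies on one of $\beta_0,\dots,\beta_s$;
\item[(c)] the part of the pocket's chord from $\alpha$ to $x$, followed by $\gamma_j$, is a chord, and so is $\beta_s$ followed by the part from $y$ to $\omega$;
\item[(d)] the triples in step 4.2 are pockets.
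\end{itemize}
\end{proposition}
\begin{proof}
(a) A taut path between a root and $v$ is a spoke. Any other path under consideration avoids $v$. If one of its endpoints is a root $r$, then by Lemma~\ref{taut}(b) it avoids the side of the spoke $vr$ that does not contain its other endpoint. If the pocket is not the initial one, it also avoids the side of $xy$ that does not contain the interior. These facts confine its corners to the interval between its endpoints. For each of its links $zz'$, Lemma~\ref{taut}(b) now shows that it avoids the corners strictly between $z$ and $z'$. Hence the order is monotone.

(b) By (a), an interior corner that is on none of the paths $\beta_i$ lies strictly between the ends of one of their links. Neither $x$ nor $r_j$ lies on that side of the link, so $\gamma_j$ avoids the corner.

(c) This is immediate for the initial pocket. Otherwise, by (i), every path in $X$ from $\alpha$ to $r_j$ meets the closed link $xy$ at some point $z$. Let $D$ denote distance in $X$. By (ii), $D(\alpha,z)=D(\alpha,x)+D(x,z)$. So the path has length at least $D(\alpha,x)+D(x,r_j)$, which is the length of the stated concatenation. The argument for $\beta_s$ and $\omega$ is symmetric.

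(d) Each $\beta_j$ is an initial part of a chord that starts at its first node. For $0<j<s$ this chord is $\beta_j$ itself, and for $j=0$ and $j=s$ it is given by (c). By (a), the ends of the chord are not between $z$ and $z'$. All links of $\beta_j$ before the last one have been selected.
\end{proof}

It follows that every target receives exactly one parent, and is joined to it by a chord made of selected links. We call this chord its \emph{parent path}.

\begin{lemma}\label{fanlemma}
The output for a fan has the following properties.
\begin{itemize}
\item[(i)] No two selected links cross.
\item[(ii)] At most $b$ selected links are incident on $v$, at most $4b$ on a target, and at most $3b$ on any other corner. In the last case there are none unless the corner is reflex.
\item[(iii)] The parent paths join each target $u$ to $v$ by a walk of length at most $(9+8\log_{b+1}M)\,\ell(u)$.
\item[(iv)] The parent paths have total length at most $3\sum_u\ell(u)$.
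\end{itemize}
\end{lemma}
\begin{proof}
(i) Within one call, no two of the paths $\gamma_j,\beta_j$ have alternating endpoints, so Lemma~\ref{taut}(a) applies. Now take two different calls $A$ and $B$, named so that $B$ is not an ancestor of $A$. A link selected by $B$ has both ends in the closed interval of its pocket. By Proposition~\ref{invariant}(a) and (b), a link selected by $A$ has no end in the interior of that pocket. The ends of the two links therefore do not alternate.

(ii) The links selected in a call lie on the $s\le b$ monotone paths obtained by following $\gamma_j$ and then $\beta_j$. So the call adds at most $b$ links at $x$ and at most $2b$ at an interior corner. It adds none at $y$, since the last link of $\beta_s$ is omitted.

An interior corner that receives a link lies on a path $\beta_j$, and is never again interior. It is a root or an inner node of $\beta_j$, and in the latter case it is reflex. It becomes the active end of at most one new pocket, or at most two if it is $r_1$. The ends of a pocket are passive in all deeper pockets in which they occur. This gives the bounds $2b+b$ and $2b+2b$. The apex is active only in the initial pocket.

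(iii) A parent path is a shortest path in $X$, so it is no longer than the two spokes at its ends. The proper ancestors of $u$, other than $v$, are roots of distinct nested calls whose pockets contain $u$ in their interior. Their classes are thus at most the class of $u$. While the lowest class stays the same in nested calls, the number $\mu\le M$ drops by a factor of at least $b+1$ each time. So $u$ has at most $1+\log_{b+1}M$ proper ancestors of each class. If $u$ has class $c$, the walk has length at most
\[
\ell(u)+2(1+\log_{b+1}M)\sum_{i\le c}2^{i+1}\le(9+8\log_{b+1}M)\,\ell(u).
\]

(iv) The spoke of the parent of $u$ is shorter than $2\ell(u)$, so the parent path of $u$ has length at most $3\ell(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b=\lfloor k/34\rfloor$. Run the algorithm on every fan of the network $G$ of Corollary~\ref{G}, and let $H$ consist of the projections of the links of all parent paths. By Lemmas~\ref{chords} and~\ref{fanlemma}(i), $H$ is a plane geodesic network.

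A point of $P$ occurs as an apex at most four times and as a target at most three times. By Lemma~\ref{six}, it occurs as a reflex corner at most six times. Its degree is therefore at most
\[
4\cdot b+3\cdot4b+6\cdot3b=34b\le k.
\]
Every edge of $G$ is a spoke of exactly one fan. By Lemma~\ref{fanlemma}(iii) and (iv), $H$ has stretch factor $O(1+\log_{b+1}M)$ and weighs at most three times as much as $G$. Finally, $(b+1)^7\ge64(b+1)>k$, so $\log_{b+1}M=O(d/\log k)$.
\end{proof}

\section{Spanners of Degree Three}\label{degreethree}

In this section we allow edges to bend, and cover the remaining values $3\le k<34$.

\begin{theorem}\label{three}
There is a plane network on $P$ with maximum degree at most $3$, stretch factor $O(d)$, and weight $O(\MST(P))$.
\end{theorem}

A path on $s$ vertices can carry $s+2$ further edges without exceeding degree $3$. We therefore group nearby points and let each group share its edges. Grouping was used for nonplanar Euclidean spanners by Salowe~\cite{salowe} and by Das and Heffernan~\cite{dh}. Here it must also respect the drawing. Let $G_0$ be the network of Lemma~\ref{initial}, and write $c=c_{G_0}$.

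\begin{lemma}\label{blocks}
If $n\ge11$, then $P$ can be partitioned into \emph{blocks} of at most $110$ points, each inducing a connected subgraph of $G_0$, with the following property. If $xy$ is an edge of $G_0$ with $x$ in a block $S$ and $y\notin S$, then:
\begin{itemize}
\item[(i)] every edge of a minimum spanning tree of $G_0[S]$ has length $O(\ell(xy))$; and
\item[(ii)] $c(x,q)=O(\ell(xy))$ for some point $q$ of a \emph{large} block, meaning a block of at least $11$ points.
\end{itemize}
\end{lemma}
\begin{proof}
All distances in this proof are measured by $c$. Let $N_p$ consist of $11$ points nearest to $p$, including $p$, and let $r(p)$ be the largest distance from $p$ to a point of $N_p$. The function $r$ is $1$-Lipschitz.

Call an edge $xy$ \emph{short} if $\ell(xy)\le\min\{r(x),r(y)\}/20$. If $xy$ is not short, then $r(x)<21\ell(xy)$. Call the components of the graph of short edges \emph{atoms}. A path of at most ten short edges from $x$ has length at most $(1.05^{10}-1)r(x)<r(x)$. Hence an atom has at most ten points, and it lies within distance $r(x)$ of each of its members $x$.

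Let $Q_p$ be the union of the atoms that meet $N_p$. It has between $11$ and $110$ points, lies within distance $3r(p)$ of $p$, and is connected by edges of length at most $r(p)$. Scan the points by increasing $r$, and make $p$ a \emph{center} unless an earlier center is within distance $7r(p)$. The sets $Q_p$ of the centers are disjoint. The blocks are these sets and the remaining atoms.

Every point $x$ has a center $q$ with $r(q)\le r(x)$ and $c(x,q)\le7r(x)$. An edge leaving a block is not short, so (ii) follows. Part (i) follows too when $S$ is an atom. If $x\in S=Q_p$, then either $q=p$, or
\[
7r(p)<c(p,q)\le3r(p)+7r(x).
\]
In both cases $r(p)\le2r(x)$, which proves (i).
\end{proof}

\begin{lemma}\label{tail}
Let $T$ be a subtree of a plane network, with $s$ vertices and with edges of length at most $L$. By sliding, $T$ can be turned into a path on the same vertices, the \emph{tail}, so that all other edge ends at vertices of $T$ move to one end of the tail, the \emph{head}. The length of the tail and the growth of each moved end are at most $6^sL$. The distance between two vertices along the tail is at most $6^s$ times the longest edge between them in $T$.
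\end{lemma}
\begin{proof}
For $s=1$ there is nothing to do. Otherwise let $e$ be a longest edge; we may assume $\ell(e)=L$. Apply induction to the two components of $T-e$. Now $e$ joins their heads, so together with their tails it forms a path. This path has length at most $(1+4\cdot6^{s-1})L$. Slide all other edge ends along it to one of its ends, one vertex at a time. Each has grown in total by at most $(1+5\cdot6^{s-1})L\le6^sL$. The last assertion follows by induction for two vertices in the same component of $T-e$, and from the length bound otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Recall that the path between $x$ and $y$ in a minimum spanning tree of a graph has no edge longer than their distance in that graph. If $n<11$, the tail obtained from a minimum spanning tree of $G_0$ therefore suffices. Otherwise we take the blocks of Lemma~\ref{blocks} and proceed in four steps.

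\emph{Step 1: forming the tails.} Apply Lemma~\ref{tail} to a minimum spanning tree of each block, and delete the loops. By Lemma~\ref{blocks}(i), the network on the heads satisfies:
\begin{itemize}
\item[$(\dagger)$] for every edge $xy$ of $G_0$ between two blocks, their heads are joined by a path of length $O(\ell(xy))$.
\end{itemize}
Since $G_0$ has constant stretch factor, the same part of the lemma also gives:
\begin{itemize}
\item[$(\ddagger)$] the tail of a block $S$ has length $O(|xy|)$ for all $x\in S$ and $y\in P\setminus S$.
\end{itemize}

\emph{Step 2: attaching the small blocks.} Call a head large or small according to whether its block is large. Take a shortest path forest on the heads, rooted at the large heads. Work from the leaves upward. At each small head, slide to its parent all ends except those of its tail and its parent edge. Afterwards each small head has exactly one edge besides its tail. That edge leads to its root, and its length is the original depth of the head.

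By Lemma~\ref{blocks}(ii) and $(\dagger)$, this depth is $O(\ell(xy))$ for every edge $xy$ of $G_0$ leaving the block. So $(\dagger)$ still holds, and the network on the heads has stretch factor $O(1)$. Apply Lemma~\ref{prune} to it. Its weight is now $O(\MST(P))$, since a minimum spanning tree of a subset of $P$ weighs at most $2\MST(P)$.

\emph{Step 3: replacing the fans.} Direct the edge of each small head away from it. Orient the edges between large heads with out-degree at most $3$. At a large head $v$, the tail and the outgoing edges divide the incoming edges into at most four consecutive groups. Organize each group as a binary tree: take a median edge among those of the lowest class as the root, and recurse on the edges to its left and to its right.

Keep the root edge. Replace every other edge $uv$, with parent edge $u'v$, by an arc from $u$ to $u'$ that runs alongside these two edges and turns close to $v$. Let deeper arcs turn farther from $v$. Along each old edge, draw the arc to the parent in the middle, and the arcs to the left and right children on the corresponding sides. This creates no crossing.

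The computations of Lemma~\ref{fanlemma}(iii) and (iv), with $b=1$, show that the stretch factor on the heads is $O(d)$ and that the weight at most triples. Apart from its tail, a small head now has at most $3$ edges, and a large head has at most $3\cdot3+4=13$. So the head of a block of $s$ points has at most $s+2$ such edges.

\emph{Step 4: spreading the edges.} For every tail with $s\ge2$, slide these edges back along the tail. Leave at most two at each end of the tail and at most one at each inner vertex. All degrees are now at most $3$.

By $(\ddagger)$, the length of a tail is at most a constant times the length of any edge at its head. Thus Step 4 multiplies edge lengths and distances between heads by $O(1)$, and the total weight, including the tails, is $O(\MST(P))$. If there is only one block, the weight bound follows directly from Lemma~\ref{tail}.

It remains to consider arbitrary $x,y\in P$. If they are in different blocks, then by $(\ddagger)$ each is within distance $O(|xy|)$ of its head along the tail. So they are joined by a path of length $O(d\,|xy|)$. Suppose they are in the same block $S$. If a shortest path between them in $G_0$ stays in $S$, their distance along the tail is $O(c(x,y))$ by Lemma~\ref{tail}. If it leaves $S$, the whole tail has length $O(c(x,y))$ by Lemma~\ref{blocks}(i).
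\end{proof}

Observation~\ref{realize} transfers our results to all planar metrics. These include the metrics of finite point sets on polyhedral terrains and in polygons with holes.

\begin{corollary}
Let $P$ be a set of vertices of a connected edge-weighted planar graph, with doubling dimension at most $d$ in the shortest path metric. For every $k\ge3$, this metric on $P$ has a spanner that is a planar graph on $P$, with maximum degree at most $k$, stretch factor $O(1+d/\log k)$, and weight $O(\MST(P))$.
\end{corollary}
\begin{proof}
Take a smooth sphere on which the distances in $P$ are correct to within a factor $2$. The doubling dimension there is $O(d)$. Apply Theorem~\ref{main} or Theorem~\ref{three}, and weight each edge by the original distance between its ends.
\end{proof}

\section{Lower Bounds}\label{lower}

The first bound is the usual counting argument. It applies to all spanners, plane or not.

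\begin{proposition}\label{tight}
For all integers $d\ge1$ and $k\ge3$, the hyperbolic plane contains a set of $2^d$ points, hence of doubling dimension at most $d$, on which every graph of degree at most $k$ has stretch factor at least $d/(2\log_2(k+1))$.
\end{proposition}
\begin{proof}
Space the points equally on a circle of radius $R$. As $R\to\infty$, every pairwise distance is $2R-O_d(1)$. For large $R$, any two distances therefore differ by a factor of at most $2$. At most $(k+1)^j$ points can be reached from a given point using at most $j$ edges, so some pair needs at least $d/\log_2(k+1)$ edges.
\end{proof}

Theorem~\ref{main} gives constant stretch factor on every surface when the degree is unrestricted. Its edges are geodesics, but on a general surface they need not be globally shortest. We now show that this cannot be avoided.

\begin{theorem}\label{nomin}
For infinitely many $n$, there is a set of $n$ points on a smooth Riemannian sphere such that every plane network on these points whose edges are shortest paths has stretch factor $\Omega(\log n/\log\log n)$.
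\end{theorem}
\begin{proof}
Fix an integer $t\ge2$, and put $\varepsilon=1/(4t)$ and $j=\lceil8t\ln(2t)\rceil$. We use a variant of the recursive diamond graph~\cite{nr}. Start with two points of $P$ joined by an \emph{active} edge of length $1$. To \emph{refine} an active edge $uv$ of length $L$:
\begin{enumerate}
\item subdivide it at its midpoint $m$, which is not put in $P$, and call the two halves \emph{rails};
\item add points $a,b$ to $P$, on opposite sides of $uv$, with edges $am$ and $bm$ of length $\varepsilon L$;
\item add edges $ua,av,ub,bv$ of length $(1+\varepsilon)L/2$. Only these four edges are active.
\end{enumerate}
Refinement does not change distances between existing vertices. Let $\Gamma$ be the plane graph obtained by refining all active edges $j$ times. Then $n=2+2(4^j-1)/3$, so $t=\Omega(\log n/\log\log n)$.

Take the polyhedral sphere and the smooth approximations of Observation~\ref{realize}. Suppose that each approximation carries a plane network on $P$ of stretch factor $t$ whose edges are shortest paths. Pass to a subsequence on which the abstract graph is fixed and each edge converges uniformly. The limits are shortest paths in $\Gamma$, and they form a spanner of stretch factor $t$.

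Consider any one refinement. A shortest path between points of $P$ can pass through $m$ only as $u,m,v$ or as $a,m,b$. Indeed, a turn such as $u,m,a$ has length $L/2+\varepsilon L>(1+\varepsilon)L/2$.

The spanner joins $a$ to $b$ by a walk of length at most $2\varepsilon Lt=L/2$. A walk from $a$ to $b$ that avoids the edge $am$ must reach $u$ or $v$, and is longer than this. Hence some limit path contains $a,m,b$. If another contained $u,m,v$, the two would cross at $m\notin P$, and the edges converging to them would eventually intersect near $m$. So no limit path uses a rail.

Without rails, traversing an edge of length $L$ that has been refined $i$ times costs at least $(1+\varepsilon)^iL$. This follows by induction, since a simple path from $u$ to $v$ must traverse the refinement of $ua$ or $ub$, and also that of $av$ or $bv$. The two initial points, at distance $1$, are therefore at spanner distance at least
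\[
(1+\varepsilon)^j\ge e^{\varepsilon j/2}\ge2t.
\]
This contradiction shows that one of the smooth spheres carries no such network.
\end{proof}

We do not know whether the bound of Theorem~\ref{nomin} is tight, or how far the constant $34$ in Theorem~\ref{main} can be lowered on general surfaces.

\end{document}
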